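\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\flip}[1]{\xrightarrow{\;#1\;}}

\title{Sorting Signed Permutations by Reversals\\
       in $O(n\log n)$ Time, Without Backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shortest sequence of reversals that sorts a signed permutation has been
computable in polynomial time since the 1990s, and in 2024 Swenson announced a
worst-case bound of $O(n\log n)$. His algorithm applies reversals greedily, and
backtracks whenever it is left with an unsorted permutation whose elements are
all positive. We give a short proof of the same bound that needs no
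backtracking. The first time the permutation becomes positive, we finish sorting
it with block interchanges, and an identity on words trades each interchange for
two more reversals. Every choice is made by finding a minimum or a maximum in a
range. Besides balanced search trees, the only result we import is the classical
preprocessing step that removes bad components.
\end{abstract}

\section{Introduction}

The question of how many inversions separate two gene orders goes back to the
work of Sturtevant and Tan on fruit flies~\cite{ST37}. It is NP-hard when the
orientations of the genes are unknown~\cite{Cap97}. When they are known, a gene
order is a signed permutation, and Hannenhalli and Pevzner~\cite{HP99} showed
how to find a shortest sequence of reversals in polynomial time. Their method
has two steps: remove certain obstructions, called bad components, and then sort
without creating new ones. The first step now takes linear
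time~\cite{BH96,KST00,BMY01}, so the running time is governed by the second.

Kaplan, Shamir, and Tarjan~\cite{KST00} carried out the second step in quadratic
time. Tannier, Bergeron, and Sagot~\cite{TBS07} reached $O(n\sqrt{n\log n})$,
using a data structure of Kaplan and Verbin~\cite{KV03}. Their idea was to sort
greedily and, when stuck, to undo reversals until new ones can be inserted into
the sequence. Dudek, Gawrychowski, and Starikovskaya~\cite{DGS24} wrote out a
full proof of this scheme and ran it in $O(n\log^2 n/\log\log n)$ time with
dynamic graph connectivity. Swenson~\cite{Swe24} combined a recursive form of
the scheme with the search tree of Swenson, Rajan, Lin, and Moret~\cite{SRLM10},
and stated the following bound.

\begin{theorem}\label{thm:main}
A shortest sequence of reversals that sorts a given signed permutation of $n$
elements can be computed deterministically in $O(n\log n)$ worst-case time.
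\end{theorem}

This article gives a simpler proof. We keep the idea of~\cite{TBS07} that
reversals should be inserted into the greedy sequence, working from its end
toward its beginning, but the search never returns to an earlier permutation. As
a result we need no recursion, no analysis of unsafe reversals by local
complementation, and no distinction between insertions of odd and even length.
We use no result of~\cite{TBS07,DGS24,Swe24} on the second step. In particular
we avoid the test that ends the backtracking in~\cite{Swe24}, which appears to
fail on an example given in Section~\ref{sec:extreme}.

\subsection{Basic definitions and notation}

A \emph{signed permutation} $\pi=(\pi_1\ \cdots\ \pi_n)$ lists the elements
$1,\dots,n$ in some order, each with a sign. For $1\le i\le j\le n$, the
\emph{reversal} $\rho(i,j)$ replaces $\pi_i\cdots\pi_j$ with
${-\pi_j}\cdots{-\pi_i}$. The least number of reversals that turn $\pi$ into the
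identity $(1\ \cdots\ n)$ is denoted $d(\pi)$.

We put a positive element $0$ in front of $\pi$, close the sequence into a
circle, and take the names of elements modulo $n+1$. Each element $q$ carries
two points, which appear in the order $q^-q^+$ if $q$ is positive and $q^+q^-$
if it is negative. The space between two consecutive elements is a \emph{gap};
it is bounded by one point of each.

The \emph{pair} $(q,q+1)$ is the chord joining $q^+$ to $(q+1)^-$. It is
\emph{good} if its two elements have opposite signs, and \emph{bad} otherwise.
It is \emph{closed} if its ends bound the same gap, and \emph{open} otherwise.
Thus good pairs are open, and all pairs are closed exactly when $\pi$ is the
identity. Two chords \emph{cross} if their ends alternate around the circle. A
closed pair crosses no pair.

The \emph{overlap graph} has the pairs as vertices and the crossings as edges. A
\emph{bad component} is a connected component of this graph that has at least
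two vertices, all of them bad.

The pairs and the gaps form two perfect matchings on the points. Let $c(\pi)$ be
the number of cycles in their union, so that $c(\pi)\le n+1$, with equality
exactly for the identity. To \emph{reconnect} two gaps is to match their four
points in a different way, as a reversal does.

\begin{remark}[Bafna and Pevzner~\cite{BP96}]\label{rem:cycles}
Reconnecting two gaps changes $c$ by at most one, so $d(\pi)\ge n+1-c(\pi)$. A
reconnection that closes an open pair splits that pair off from its cycle, and
so increases $c$ by one.
\end{remark}

\subsection{Overview}

As in~\cite{TBS07,DGS24,Swe24}, we begin with the classical first step. It is
stated in the following form in~\cite[Section~2]{DGS24}.

\begin{theorem}[\cite{BH96,KST00,BMY01}]\label{thm:pre}
Given $\pi$, one can find in $O(n)$ time a sequence of $k$ reversals that turns
$\pi$ into a permutation $\pi'$ with no bad component and with
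$d(\pi')=d(\pi)-k$.
\end{theorem}

By Remark~\ref{rem:cycles}, it then suffices to sort a permutation $\pi$ without
bad components using $n+1-c(\pi)$ reversals. We first close good pairs by
reversals, gaining one cycle each time, until all elements are positive. We
close the remaining pairs by block interchanges, gaining two cycles each time.
Section~\ref{sec:trade} shows that an interchange costs only two extra
reversals, provided that it crosses a reversal already in the sequence.
Section~\ref{sec:extreme} shows that such an interchange can be found from a few
minima and maxima, and Section~\ref{sec:algorithm} adds up the running time.

\subsection{Diagrams}

To remember where a reversal took place, we leave a symbol at each of its two
ends. A \emph{diagram} is a circular word made of the signed elements
$0,\dots,n$ and of unsigned symbols called \emph{marks}, each of which has two
\emph{copies}. A mark is also a chord, joining its copies. For a word $X$, let
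$\ol X$ be $X$ read backward with all signs changed. We regard $P$ and $\ol P$
as the same diagram. A diagram \emph{represents} the permutation obtained by
erasing the marks and reading from $0$, in the direction that makes $0$
positive. A diagram with no good pair represents a permutation whose elements
are all positive, and is called \emph{positive}.

We use two operations, the \emph{flip} at a mark $v$ and the \emph{swap} at two
crossing marks $u$ and $w$:
\begin{align*}
P&=v\,X\,v\,Y & &\longmapsto & P\cdot v&=v\,\ol X\,v\,Y,\\
P&=u\,B\,w\,C\,u\,D\,w\,E & &\longmapsto & P^{uw}&=u\,D\,w\,C\,u\,B\,w\,E.
\end{align*}
Reversing $Y$ instead of $X$ gives the same diagram, and so does exchanging $C$
and $E$ instead of $B$ and $D$. Neither operation, therefore, depends on how the
circle is read. Each is its own inverse. For a list $R=v_1\cdots v_k$ of marks,
$P\cdot R$ is the result of flipping at $v_1,\dots,v_k$ in that order. These are
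the classical transformations of Euler tours in 4-regular graphs~\cite{Kot68},
whose connection to sorting by reversals is described by Brijder~\cite{Bri17}.

To \emph{mark a pair} is to insert a copy of a new mark immediately beside each
end of the pair, in the gap bounded by that end. Any other chord crosses the new
mark if and only if it crosses the pair.

\section{Trading interchanges for reversals}\label{sec:trade}

\subsection{Flips and swaps}

An operation has no effect on a chord that does not cross its marks.

\begin{lemma}\label{lem:local}
Consider a flip or a swap, and a chord $g$ that neither equals nor crosses a
mark at which it is performed. Then $g$ crosses the same chords before and after
the operation. If $g$ is a bad pair, it remains bad.
\end{lemma}
\begin{proof}
The marks of the operation cut the circle into two or four arcs, and both ends
of $g$ lie in the same arc. The operation can be performed without touching this
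arc, in which case it only rearranges symbols on one side of $g$.
\end{proof}

The next lemma replaces backtracking. It says that a swap commutes with a flip
that it does not cross, and is absorbed by one that it does cross, at the price
of two more flips.

\begin{lemma}\label{lem:trade}
Let $u$ and $w$ be crossing marks of $P$, and let $v$ be a third mark.
\begin{enumerate}
\item[(a)] If $v$ crosses neither $u$ nor $w$, then
  $P^{uw}\cdot v=(P\cdot v)^{uw}$.
\item[(b)] If $v$ crosses $u$, then $P^{uw}\cdot v\,w\,u=P\cdot v$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the flip takes place inside one of the four arcs, and the swap keeps
that arc intact.

For (b), choose the starting point and the direction of reading so that
$P=uBwCuDwE$ has a copy of $v$ in $B=B_1vB_2$. The other copy is in $D$ or in
$E$. We underline the segment about to be reversed. If $D=D_1vD_2$, then
\begin{align*}
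P^{uw}={}& u\,D_1\,v\,\ul{D_2\,w\,C\,u\,B_1}\,v\,B_2\,w\,E\\
\flip{v}{}& u\,D_1\,v\,\ol{B_1}\,u\,\ol C\,w\,\ul{\ol{D_2}\,v\,B_2}\,w\,E\\
\flip{w}{}& u\,\ul{D_1\,v\,\ol{B_1}}\,u\,\ol C\,w\,\ol{B_2}\,v\,D_2\,w\,E\\
\flip{u}{}& u\,B_1\,v\,\ol{D_1}\,u\,\ol C\,w\,\ol{B_2}\,v\,D_2\,w\,E
  \;=\;P\cdot v.
\end{align*}
If $E=E_1vE_2$, then
\begin{align*}
P^{uw}={}& u\,D\,w\,C\,u\,B_1\,v\,\ul{B_2\,w\,E_1}\,v\,E_2\\
\flip{v}{}& u\,D\,w\,\ul{C\,u\,B_1\,v\,\ol{E_1}}\,w\,\ol{B_2}\,v\,E_2\\
\flip{w}{}& u\,\ul{D\,w\,E_1\,v\,\ol{B_1}}\,u\,\ol C\,w\,\ol{B_2}\,v\,E_2\\
\flip{u}{}& u\,B_1\,v\,\ol{E_1}\,w\,\ol D\,u\,\ol C\,w\,\ol{B_2}\,v\,E_2
  \;=\;P\cdot v.\qedhere
\end{align*}
\end{proof}

It remains to see how the two operations close pairs. These facts are well
known: (a) underlies~\cite{HP99}, while (b) and (c) are essentially Christie's
method for sorting by block interchanges~\cite{Chr96}. We view an interchange as
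two reconnections, as in~\cite{YAF05}.

\begin{lemma}\label{lem:close}
\leavevmode
\begin{enumerate}
\item[(a)] Marking a good pair with $s$ and flipping at $s$ closes the pair,
  leaves a copy of $s$ alone in its gap, and increases $c$ by one.
\item[(b)] In a positive diagram, every open pair crosses another open pair.
\item[(c)] In a positive diagram, marking two crossing pairs and swapping at the
  new marks closes both pairs and increases $c$ by two. The diagram remains
  positive.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Read the diagram so that $q$ is negative, where $(q,q+1)$ is the pair. The
flip turns $s\,(-q)\,X\,s\,(q+1)\,Y$ into $s\,\ol X\,q\,s\,(q+1)\,Y$, and
Remark~\ref{rem:cycles} applies.

(b) If $(q,q+1)$ is open, the gap after $q$ and the gap before $q+1$ divide the
elements into two nonempty arcs, one of which contains both $q$ and $q+1$. The
sequence $0,1,\dots,n$ must pass from one arc to the other. It does so at
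another pair, which crosses $(q,q+1)$ and is therefore open.

(c) Write the marked diagram as $uBwCuDwE$. Reconnecting at the copies of $u$
closes the first pair and gives two circles, $uBwC$ and $uDwE$. The second pair
has an end on each circle, so it is still open. Reconnecting at the copies of
$w$ closes it and gives $uDwCuBwE$. Apply Remark~\ref{rem:cycles} twice.
\end{proof}

In (a) and (c) only the gaps at the ends of open pairs are touched. Hence a
closed pair stays closed, and the contents of its gap never change.

\subsection{Sorting diagrams}

Algorithm~\ref{alg:sort} maintains a diagram $P$, together with a list $R$ of
marks whose flips lead from $P$ back to $\pi$. Its second phase is a single pass
through $R$, which also visits the marks inserted along the way.

\begin{algorithm}[H]
\caption{Sort a permutation $\pi$ that has no bad component.}
\label{alg:sort}
\begin{algorithmic}[0]
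\State $P\gets\pi$, and $R\gets$ the empty list
\While{$P$ has a good pair} \Comment{first phase}
  \State mark a good pair with a new mark $s$
  \State $P\gets P\cdot s$, and put $s$ at the front of $R$
\EndWhile
\For{each mark $v$ of $R$, from front to back} \Comment{second phase}
  \While{some open pair $e$ crosses $v$}
    \State choose an open pair $f$ that crosses $e$
    \State mark $e$ with a new mark $u$, and $f$ with a new mark $w$
    \State $P\gets P^{uw}$, and insert $w\,u$ into $R$ just after $v$
  \EndWhile
\EndFor
\State \textbf{return} $P,R$
\end{algorithmic}
\end{algorithm}

In the second phase we call $v$ the \emph{current} mark, and say that the marks
before it in $R$ are \emph{finished}. At the end, all marks are finished.

\begin{theorem}\label{thm:correct}
Let $\pi$ have no bad component. However its choices are made,
Algorithm~\ref{alg:sort} ends with $P$ representing the identity, $P\cdot R$
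representing $\pi$, and $|R|=n+1-c(\pi)$. At no time does an open pair cross a
finished mark.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:close}, the diagram is positive throughout the second phase,
the pair $f$ always exists, and $|R|=c(P)-c(\pi)$ after every step. In
particular, the algorithm terminates.

A mark crosses no open pair at the moment it becomes finished. It then crosses
neither mark of the next swap, so by Lemma~\ref{lem:local} it still crosses no
open pair after that swap. The last assertion follows by induction.

We next show that $P\cdot R$ always represents $\pi$. This is clear in the first
phase, and it is not affected by marking pairs. Consider a swap, and write
$R=R'\,v\,R''$. No mark of $R'$ crosses $u$ or $w$. By Lemma~\ref{lem:local},
the marks $u$ and $w$ keep their crossings while $R'$ is flipped, so $v$ still
crosses $u$ in $P\cdot R'$. Applying Lemma~\ref{lem:trade}(a) to each mark of
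$R'$, and then Lemma~\ref{lem:trade}(b), we get
\[
P^{uw}\cdot R'\,v\,w\,u\,R''
 \;=\;(P\cdot R')^{uw}\cdot v\,w\,u\,R''
 \;=\;P\cdot R'\,v\,R''.
\]

Finally, let $U$ be the set of pairs that are open at the end. Each of them is
bad, crosses another pair of $U$ by Lemma~\ref{lem:close}(b), and crosses no
mark and no pair outside $U$. By Lemma~\ref{lem:local}, all of this remains true
in $P\cdot R$. So $U$ is a union of bad components of $\pi$, and must be empty.
\end{proof}

The flips of $R$ thus lead from the identity to $\pi$. Each acts as a reversal
(none can act trivially, by Remark~\ref{rem:cycles}), and these reversals, taken
in the opposite order, form a shortest sorting sequence.

For example, here is a run on $\pi=(4\ 1\ {-6}\ {-3}\ {-5}\ {-2})$.
\[
\begin{array}{lll}
\text{step} & P & R\\ \hline
\text{mark }(6,0) & 0\ 4\ 1\ s\ {-6}\ {-3}\ {-5}\ {-2}\ s & \\
\text{flip} & 0\ 4\ 1\ s\ 2\ 5\ 3\ 6\ s & s\\
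\text{mark }(4,5),(2,3) & 0\ 4\ u\ 1\ s\ 2\ w\ u\ 5\ w\ 3\ 6\ s & s\\
\text{swap} & 0\ 4\ u\ 5\ w\ u\ 1\ s\ 2\ w\ 3\ 6\ s & s\,w\,u\\
\text{mark }(5,6),(3,4) &
  0\ w'\ 4\ u\ 5\ u'\ w\ u\ 1\ s\ 2\ w\ 3\ w'\ u'\ 6\ s & s\,w\,u\\
\text{swap} &
  0\ w'\ u'\ w\ u\ 1\ s\ 2\ w\ 3\ w'\ 4\ u\ 5\ u'\ 6\ s & s\,w'\,u'\,w\,u
\end{array}
\]
On the last diagram, the five flips act as $\rho(2,6)$, $\rho(1,4)$,
$\rho(3,4)$, $\rho(3,5)$, $\rho(2,5)$, and produce $\pi$.

\section{Maximum and minimum elements}\label{sec:extreme}

The one choice in Algorithm~\ref{alg:sort} that is hard to make quickly is that
of an open pair crossing the current mark. The corresponding task
in~\cite{Swe24} is to detect an unused good pair after undoing a reversal. There
it is done by inspecting the two extreme negative elements that are still
eligible, and the example above shows that more care is needed. Its first
reversal closes $(1,2)$ and $(6,0)$. Once that reversal is undone, the extreme
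eligible elements, as defined in~\cite[Section~3]{Swe24}, are $-3$ and $-5$. The
test of~\cite[Section~5]{Swe24} then inspects the bad pairs $(2,3)$ and $(5,6)$
and, as we read it, misses the good pairs $(3,4)$ and $(4,5)$.

We show that extreme elements do suffice if they are taken on either side of a
mark, and if the circle is cut and renumbered at the right place. That place
changes as the algorithm proceeds, so we first show that each change concerns
its own set of pairs.

\subsection{Stages}

Call the marks of the first phase \emph{primary}. The \emph{stage} of a primary
mark $s$ lasts from the moment $s$ becomes current until the next primary mark
does, or the algorithm ends. The \emph{marks of the stage} are $s$ and the marks
created during this time. Let $K(s)$ be the set of open pairs that, at the start
of the stage, can be reached from $s$ by a path of crossings through open pairs.

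\begin{lemma}\label{lem:stage}
The stage of $s$ closes exactly the pairs of $K(s)$. Every other open pair
crosses the same chords throughout the stage; in particular, it crosses no mark
of the stage and no pair of $K(s)$.
\end{lemma}
\begin{proof}
Suppose that the second assertion holds up to some swap. Then $e\in K(s)$
because $e$ crosses $v$, and $f\in K(s)$ because $f$ crosses $e$. An open pair
outside $K(s)$ therefore crosses neither new mark, and keeps its crossings by
Lemma~\ref{lem:local}. This proves the second assertion. Such a pair also stays
open, since by Lemma~\ref{lem:close}(b) it crosses some pair.

Now let $U$ be the set of pairs that are open at the end of the stage. They
cross no pair outside $U$ and, by Theorem~\ref{thm:correct}, no mark of the
stage. Applying Lemma~\ref{lem:local} to the swaps in reverse order shows that
this was already so at the start. Hence no path from $s$ enters $U$, and $U$ is
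disjoint from $K(s)$.
\end{proof}

\subsection{Cutting the circle}

Fix a primary mark $s$, and let $(r-1,r)$ be the pair for which it was created.
By Lemma~\ref{lem:close}(a), a copy of $s$ is still alone in the gap between
$r-1$ and $r$. Cut the circle just before this copy, and rename each element $q$
as $(q-r)\bmod(n+1)$, which changes no chord. Throughout the stage, the diagram
is then a line of positive elements and marks of the form
\[
s\ 0\ \cdots\ n.
\]
The four new symbols of a swap cut this line into five pieces, and the swap
exchanges the second piece with the fourth.

A pair \emph{covers} a copy of a mark if its elements lie on opposite sides of
that copy. So a pair crosses a mark when it covers exactly one of its copies.
Our choice of cut allows the two copies of the current mark to be treated
separately.

\begin{lemma}\label{lem:cover}
No open pair covers both copies of the current mark.
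\end{lemma}
\begin{proof}
Only marks of the stage are considered in this proof. Call a copy \emph{free} if
no open pair covers it. We maintain two properties, which hold vacuously at the
start of the stage.
\begin{enumerate}
\item[(i)] Both copies of every finished mark are free.
\item[(ii)] Every unfinished mark $t\ne s$ has a \emph{witness}: a copy of an
  earlier mark of $R$ that lies between the two copies of $t$.
\end{enumerate}
They imply the lemma. If $v=s$, then the first copy of $v$ is free. Otherwise
the witness of $v$ is free, and a pair covering both copies of $v$ would cover
it.

When $v$ becomes finished, no open pair covers exactly one of its copies, and we
have just seen that none covers both. So (i) is preserved.

Now consider a swap. A free copy is covered by neither $e$ nor $f$, so it lies
in the first or last piece, and no symbol moves past it. Hence (i) is preserved,
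and $v$ keeps its witness if $v\ne s$. Any other old unfinished mark comes after
$w$ and $u$ in $R$. If its copies lie in the same piece, it keeps its witness;
if not, a copy of $u$ or $w$ is a witness. The mark $u$ crosses $w$, so a copy
of $w$ is its witness. Lastly, the two pieces between the copies of $u$ end up
between the copies of $w$. One of them contains a copy of $v$, since $e$ crossed
$v$, and this is a witness for $w$.
\end{proof}

We can now choose $e$ and $f$; the rule for $f$ is modeled on
Christie's~\cite{Chr96}. Call an element \emph{active} if it belongs to a pair
of $K(s)$.

\begin{lemma}\label{lem:choose}
Suppose that some open pair crosses the current mark $v$.
\begin{enumerate}
\item[(a)] For some copy $x$ of $v$, one of $(a,a+1)$ and $(b-1,b)$ is an open
  pair crossing $v$, where $a$ is the largest active element to the left of $x$
  and $b$ is the smallest active element to its right.
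\item[(b)] Let $e$ be an open pair crossing $v$, marked with $u$, and let $m$ be
  the largest active element between the copies of $u$. Then $(m,m+1)$ is an
  open pair crossing $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to prove the lemma with the word ``active'' removed. Indeed, the
open pair so obtained lies in $K(s)$ by Lemma~\ref{lem:stage}, so the extreme
element that produced it is active.

(a) Let $x$ be a copy of $v$ that is covered by an open pair. The sequence
$0,1,\dots,n$ starts to the left of $x$ and ends to its right. It changes sides
for the first time at $(b-1,b)$ and for the last time at $(a,a+1)$. If these are
the same pair, there is only one change, and it is at the given open pair. If
they differ, at least one is open, because a change at a closed pair requires
$x$ to lie in the gap of that pair. In either case one of the two is an open
pair covering $x$, and it crosses $v$ by Lemma~\ref{lem:cover}.

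(b) The elements between the copies of $u$ form a nonempty set that does not
contain $n$, and that contains both elements of $e$ or neither. It contains $m$
but not $m+1$. So $(m,m+1)$ differs from $e$ and crosses $u$. It therefore
crosses $e$, and is open.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\subsection{The data structure}

We store a word in a splay tree~\cite{ST85}, with one node per symbol and a
pointer from each symbol to its node. A symbol may carry an integer \emph{key}.
Each node records, for its subtree, the number of symbols, the number of
elements, and the smallest and largest keys. A lazy flag indicates that the
subtree is to be reversed and its keys negated, which turns the extremes
$(\alpha,\beta)$ into $(-\beta,-\alpha)$. These fields are updated in constant
time per rotation.

With a constant number of splays, splits, and joins we can insert a symbol, set
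or clear a key, count the symbols or elements before a given symbol, move or
reverse a segment, or find the extreme keys of a segment. On words of length
$O(n)$, any $O(n)$ of these \emph{tree operations} take $O(n\log n)$ time in
total, in the worst case. Trees of this kind were used for reversals
in~\cite{KV03,SRLM10}, and for block interchanges by Feng and Zhu~\cite{FZ07}.

\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the reversals of Theorem~\ref{thm:pre}, apply them using the tree, and
run Algorithm~\ref{alg:sort} on the result. By Theorem~\ref{thm:correct}, at
most $n$ marks are created. We show that $O(n)$ tree operations suffice.

\emph{The first phase.} Store the word starting from $0$, and let the key of
each element be its signed value. If no key is negative, the phase is over.
Otherwise let $-q$ be the smallest key. Then $q+1$ (which is $0$ if $q=n$) is
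positive, so $(q,q+1)$ is good. This is the rule of~\cite{SRLM10}, and each step
takes $O(1)$ tree operations.

\emph{The sets $K(s)$.} These are found by a graph search, done once, before the
second phase. Number the ends of all chords in order around the circle, and
store them in a second tree. Give each end of an open pair the number of its
other end as a key. A chord with ends $i<j$ is crossed by a pair with keys
exactly when some key located strictly between $i$ and $j$ is less than $i$ or
greater than $j$. One query for the extreme keys thus finds such a pair, or
shows that there is none. Search from each primary mark in the order of $R$,
clearing the two keys of each pair when it is found. Every query either finds a
new pair or completes the exploration of a chord, so there are $O(n)$ queries.
By Lemma~\ref{lem:stage} and induction, the pairs that still have keys when we
start from $s$ are the open pairs at the start of its stage, and their crossings
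are the same at that time as they are now. So the search from $s$ finds $K(s)$.

\emph{The second phase.} Clear all keys in the first tree. At the start of the
stage of $s$, rotate the word to begin with the copy of $s$ that precedes $r$,
and give each active element $q$ its new name $(q-r)\bmod(n+1)$ as a key. Clear
these keys when the stage ends. The sets $K(s)$ are disjoint, so this takes
$O(n)$ tree operations over all stages. To find $e$, or to learn that it does
not exist, test the at most four candidates of Lemma~\ref{lem:choose}(a).
Whether a candidate is open, and whether it crosses $v$, can be read from the
positions of its elements and of the copies of $v$. Lemma~\ref{lem:choose}(b)
then gives $f$. So $O(1)$ tree operations either perform a swap or finish a
mark, and each of these happens at most $n$ times.

\emph{The output.} Rotate the final word to begin with $0$. For each mark of $R$
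in turn, reverse the segment between its copies, and record the positions of the
first and last elements of that segment. Output the reversals of
Theorem~\ref{thm:pre}, followed by the recorded reversals in the opposite order.
By Theorems~\ref{thm:pre} and~\ref{thm:correct} and Remark~\ref{rem:cycles},
this is a shortest sorting sequence.
\end{proof}

\section{Conclusion}

Two observations carry the proof. A block interchange applied at the end of a
sequence of reversals can be paid for by two reversals in the middle, so the
permutation can be kept positive once it becomes so. And when the circle is cut
at a primary mark, a suitable interchange can be read from minima and maxima.
Along the way, Theorem~\ref{thm:correct} reproves the formula
$d(\pi)=n+1-c(\pi)$ of Hannenhalli and Pevzner for permutations without bad
components. The logarithmic factor comes only from the tree operations, and we
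do not know whether it can be avoided.

\end{document}
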